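\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cstar}[1]{(\C^*)^{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\V}{{\mathcal V}}

\begin{document}

\title[Complete vector fields on $\cstar n$]
{A short proof of Anders\'en's theorem on complete vector fields on $\cstar n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Anders\'en's criterion for the completeness of a rational vector field on $\cstar n$ using only the Schwarz lemma, Cauchy's estimates and the Jacobian of the flow.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ the torus $\cstar n$ has an infinite dimensional group of holomorphic automorphisms. For instance, every holomorphic function $f$ on $\C^*$ gives a one-parameter group
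\[
(z_1,z_2)\mapsto(z_1e^{tf(z_1z_2)},z_2e^{-tf(z_1z_2)}),\qquad t\in\C.
\]
Such groups are the flows of complete vector fields, that is, of holomorphic fields whose integral curves exist, within the manifold, for all complex times.

Anders\'en \cite{andersen} decided which rational holomorphic vector fields on $\cstar n$ are complete. They have the form $\dot z_i=z_ip_i(z)$ with Laurent polynomials $p_i$. If the exponents occurring in the $p_i$ generate a lattice of rank $n$, the field is not complete. Otherwise the question reduces to the same question on a smaller torus. He deduced that the complete ones preserve the form $\bigwedge dz_i/z_i$, which is a case of a conjecture about general automorphisms; see \cite{andersen} for its history. In dimension two, complete algebraic fields have since been studied on other affine surfaces by means of foliation theory \cite{brunella,kkl}.

The only proof in arbitrary dimension known to me is that of \cite{andersen} and its earlier version \cite{andersen-preprint}. It follows one generic integral curve and separates the monomials of $p_i$ along it by a form of Borel's theorem on sums of zero-free entire functions. That theorem is proved by an induction with Wronskians, which rests on Nevanlinna's first fundamental theorem and the lemma of the logarithmic derivative.

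Here we use the whole flow instead of one curve. We can then differentiate with respect to the initial point, and the monomials are separated by the chain rule. The only denominator that appears is the Jacobian of the flow. Unlike a Wronskian, it has no zeros, so there are no poles to count and no degenerate case to treat. One estimate of maximum moduli finishes the proof. Borel's theorem, Nevanlinna theory and the choice of a generic curve are not needed.

The tools are classical. For one function of one variable, Theorem~\ref{growth} below is a case of a theorem of Rellich and Wittich \cite{rellich,wittich}. Its proof follows Borel's method \cite{borel} of bounding a function by its real part on a well chosen disc, and the radius is chosen by maximizing a weighted quantity, as in Zalcman's lemma \cite{zalcman}. Jacobians also take the place of Wronskians in equidimensional value distribution theory \cite{carlson-griffiths}. What I believe to be new is the argument with the flow in the full rank case of Theorem~\ref{main}. The easy reduction in the other case, and the two corollaries, follow \cite{andersen}.

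\section{Preliminaries}

On $\C^d$ we use the norm $\|\zeta\|=\max|\zeta_i|$. Let $r\ge0$ and $\delta,B>0$, and let $g$ be an entire function with $g(0)=0$ and $\re g\le B$ for $\|\zeta\|\le r+2\delta$. On this polydisc $|g/(2B-g)|\le1$. The Schwarz lemma, applied on lines through the origin, gives
\[
|g(\zeta)|\le\frac{r+\delta}{r+2\delta}\,\bigl(2B+|g(\zeta)|\bigr)
\qquad\text{for }\|\zeta\|\le r+\delta.
\]
Thus $|g(\zeta)|\le 2B(r+\delta)/\delta$ there, which is the Borel--Carath\'eodory inequality. By Cauchy's estimates, for every multi-index $\gamma$,
\begin{equation}\label{estimate}
|\partial^\gamma g(\zeta)|\le 2\,\gamma!\,B\,\frac{r+\delta}{\delta^{1+|\gamma|}}
\qquad\text{for }\|\zeta\|\le r.
\end{equation}

From the theory of differential equations we need uniqueness of solutions and their holomorphic dependence on initial values. These show that the flow $F(t,x)$ of a complete holomorphic vector field on $\C^n$ is entire in $(t,x)$, and that $F(-t,\cdot)$ is the inverse of $F(t,\cdot)$.

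\section{A theorem of Rellich--Wittich type}

By a \emph{differential polynomial} in some functions we mean a polynomial, with constant coefficients, in these functions and their partial derivatives of all orders.

\begin{theorem}\label{growth}
Let $g_1,\dots,g_N$ be entire functions on $\C^d$. If each $e^{g_j}$ is a differential polynomial in $g_1,\dots,g_N$, then all the $g_j$ are constant.
\end{theorem}

\begin{proof}
Subtracting constants does not affect the hypothesis, so let $g_j(0)=0$. Put
\[
A(s)=\max_j\max_{\|\zeta\|\le s}\re g_j(\zeta),
\]
and suppose that some $g_j$ is not constant. The function $A$ is continuous, and it tends to infinity by Liouville's theorem applied to $e^{g_j}$.

Take $R\ge1$ with $A(R)\ge4$, and let $s=r$ maximize $(2R-s)A(s)$ on $[0,2R]$. Write $M=A(r)$ and $2R-r=4\delta$. Comparison with $s=R$ gives $4\delta M\ge RA(R)$. Hence $\delta>0$ and, since $4\delta\le2R$,
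\[
M\ge A(R)/2,\qquad 1/\delta\le R/\delta\le M.
\]
Comparison with $s=r+2\delta$ gives $A(r+2\delta)\le2M$. We may therefore use \eqref{estimate} with $B=2M$. As $r+\delta\le2R$, it yields
\[
|\partial^\gamma g_j(\zeta)|\le8\,\gamma!\,M^{2+|\gamma|}\qquad\text{for }\|\zeta\|\le r.
\]
The largest value of the $|e^{g_j}|$ on this polydisc is $e^M$. By the hypothesis, $e^M\le CM^K$, with $C$ and $K$ independent of $R$. This is impossible, because $M\ge A(R)/2\to\infty$ as $R\to\infty$.
\end{proof}

\section{Vector fields}

Consider on $\cstar n$, $n\ge1$, the field
\begin{equation}\label{field}
\dot z_i=z_ip_i(z),\qquad p_i(z)=\sum_{\alpha\in E}p_{i,\alpha}z^\alpha,\qquad i=1,\dots,n,
\end{equation}
where $E\subset\Z^n$ is the finite set of exponents that occur with a nonzero coefficient in at least one $p_i$. Let $m$ be the rank of the lattice generated by $E$, and let $a=(a_{ij})$ be an $m\times n$ matrix whose rows are a basis of this lattice. With $w_i=\prod_jz_j^{a_{ij}}$ we have $p_j(z)=f_j(w)$ for certain Laurent polynomials $f_j$. These define a field on $\cstar m$,
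\begin{equation}\label{reduced}
\dot w_i=w_i\sum_ja_{ij}f_j(w),\qquad i=1,\dots,m.
\end{equation}
For $m=0$ this is the zero field on a point, which is complete.

\begin{theorem}[Anders\'en]\label{main}
\leavevmode
\begin{enumerate}
\item If $m=n$, the field \eqref{field} is not complete.
\item If $m<n$, the field \eqref{field} is complete exactly when \eqref{reduced} is.
\end{enumerate}
\end{theorem}

\begin{proof}
The substitution $z_i=e^{x_i}$ turns \eqref{field} into the field
\[
\dot x=P(x),\qquad P_i(x)=\sum_{\alpha\in E}p_{i,\alpha}e^{\alpha\cdot x}
\]
on $\C^n$. A zero-free entire function has an entire logarithm, so this substitution does not affect completeness.

(1) Suppose that $m=n$ and that $P$ is complete, with flow $F(t,x)$. Each $F(t,\cdot)$ has a holomorphic inverse, so the Jacobian $J=\det(\partial F_j/\partial x_l)$ has no zeros. Write $J=e^g$ with $g$ entire on $\C^{1+n}$.

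Let $\D$ be the algebra of differential polynomials in $F_1,\dots,F_n$, with derivatives taken in both $t$ and $x$. It contains $J$, and $\D[1/J]$ is closed under differentiation. Let $\V$ be the vector space of entire functions $q$ on $\C^n$ such that $q\circ F\in\D[1/J]$. It contains each $P_i$, because $P_i\circ F=\partial F_i/\partial t$. It is also closed under each partial derivative $\partial_j$. Indeed, the chain rule
\[
\frac{\partial(q\circ F)}{\partial x_l}
=\sum_j\bigl((\partial_jq)\circ F\bigr)\frac{\partial F_j}{\partial x_l},
\qquad l=1,\dots,n,
\]
is a linear system for the functions $(\partial_jq)\circ F$ with determinant $J$, and Cramer's rule applies.

Given $\alpha\in E$, choose $i$ with $p_{i,\alpha}\ne0$. For every other $\beta\in E$ choose $j$ with $\beta_j\ne\alpha_j$. The operator $\partial_j-\beta_j$ kills $e^{\beta\cdot x}$ and multiplies $e^{\alpha\cdot x}$ by a nonzero constant. Applying the product of these operators to $P_i$, we find that $e^{\alpha\cdot x}\in\V$. Hence there is an integer $k$ such that $J^ke^{\alpha\cdot F}\in\D$ for all $\alpha\in E$. In other words, the exponentials of the entire functions
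\begin{equation}\label{family}
g\qquad\text{and}\qquad kg+\alpha\cdot F\quad(\alpha\in E)
\end{equation}
all lie in $\D$.

Since $m=n$, the set $E$ spans $\C^n$, so each $F_i$ is a linear combination of the functions \eqref{family}. Every element of $\D$ is therefore a differential polynomial in them. By Theorem~\ref{growth} they are constant. Then $F$ is constant, contrary to $F(0,x)=x$.

(2) Put $Q_j(y)=f_j(e^{y_1},\dots,e^{y_m})$. In logarithmic coordinates the two fields are
\[
\dot x=Q(ax)\qquad\text{and}\qquad\dot y=aQ(y).
\]
If $x(t)$ solves the first equation, then $ax(t)$ solves the second. The map $a\colon\C^n\to\C^m$ is onto, so completeness of the first field implies that of the second. Conversely, let the second be complete and let $x_0\in\C^n$. Take its entire solution with $y(0)=ax_0$ and set
\[
x(t)=x_0+\int_0^tQ(y(s))\,ds.
\]
Then $ax(t)=y(t)$, so $x(t)$ is an entire solution of the first equation starting at $x_0$.
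\end{proof}

\begin{corollary}[Anders\'en]
If \eqref{field} is complete, its flow preserves $\bigwedge dz_i/z_i$.
\end{corollary}

\begin{proof}
The form is $dx_1\wedge\dots\wedge dx_n$, so we must show that $P$ has divergence zero. This is clear for $m=0$. Otherwise $0<m<n$, the field \eqref{reduced} is complete, and
\[
\tr P'(x)=\tr\bigl(Q'(ax)\,a\bigr)=\tr\bigl(a\,Q'(ax)\bigr).
\]
The right side is the divergence of $aQ$ at $ax$, which vanishes by induction on the dimension.
\end{proof}

\begin{corollary}[Anders\'en]
For $n=2$, the complete fields \eqref{field} are precisely those of the form
\[
\dot z_1=z_1(c_1+a_2f(w)),\qquad\dot z_2=z_2(c_2-a_1f(w)),\qquad w=z_1^{a_1}z_2^{a_2},
\]
with $a_1,a_2\in\Z$, $c_1,c_2\in\C$ and $f$ a Laurent polynomial.
\end{corollary}

\begin{proof}
A complete field has $m\le1$. If $m=0$, take $f=0$. If $m=1$, Theorem~\ref{main} applied to \eqref{reduced} shows that $a_1f_1+a_2f_2$ is constant. Thus $(f_1,f_2)$ differs by a constant vector from a multiple of $(a_2,-a_1)$. Conversely, for the stated fields $w(t)=w(0)e^{(a_1c_1+a_2c_2)t}$, and each $\log z_i$ is a primitive of an entire function.
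\end{proof}

\begin{remark}
The proof of (1) never uses that the exponents are integers. It shows that $\dot x=\sum_{\alpha\in E}e^{\alpha\cdot x}v_\alpha$ is not complete on $\C^n$ whenever $E\subset\C^n$ is a finite spanning set and the vectors $v_\alpha\in\C^n$ are nonzero. The finiteness of $E$ cannot be dropped, as the example at the end of \cite{andersen} shows.
\end{remark}

\end{document}
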